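\documentclass[a4paper,12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\iso}{\cong}
\DeclareMathOperator{\Ker}{Ker}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A pullback construction of non-permutation lattices with permutation invariants and coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $N$ be a normal subgroup of order $p$ in a finite $p$-group $G$. Using Butler's diagrams, MacQuarrie and Stefano showed that a $\Z_pG$-lattice can fail to be a permutation module even though its $N$-invariants and $N$-coinvariants are both permutation modules. We give a short elementary proof for the same groups, namely $C_p\times C_p$ with $p$ odd and $C_2\times C_2\times C_2$. One pullback produces all the examples, and the permutation bases are written down explicitly. The lattices obtained have ranks $3p-1$ and $9$.
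\end{abstract}

\section{Introduction}

Let $G$ be a finite $p$-group and let $R$ be $\Z_p$ or $\F_p$. By an $RG$-\emph{lattice} we mean an $RG$-module with a finite $R$-basis, and we call it a \emph{permutation module} when the basis can be chosen to be $G$-stable. For a normal subgroup $N$ of $G$, we write $U^N$ for the $N$-invariants of a module $U$ and $U_N$ for its $N$-coinvariants.

\medskip

Building on the detection theorem of Weiss \cite[Theorem 2]{Weiss}, MacQuarrie and Zalesskii obtained the following criterion.

\begin{theorem}[{\cite[Theorem 2]{MZ}}]\label{thm MZ}
Suppose that $N$ is a normal subgroup of order $p$ in the finite $p$-group $G$. A $\Z_pG$-lattice $U$ is a permutation module exactly when both of the following hold:
\begin{enumerate}
    \item the $\Z_p[G/N]$-modules $U^N$ and $U_N$ are permutation modules;
    \item the $\F_p[G/N]$-module $(U/U^N)_N$ is a permutation module.
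\end{enumerate}
\end{theorem}

The main result of MacQuarrie and Stefano \cite{MS} is that the second condition does not follow from the first. Our purpose is to give a simpler proof of this, in the following form.

\begin{theorem}\label{thm main}
Let $G$ be $C_p\times C_p$ with $p$ odd, or $C_2\times C_2\times C_2$ with $p=2$, and let $N$ be any subgroup of order $p$. There is a $\Z_pG$-lattice $U$ which is not a permutation module, but for which $U^N$ and $U_N$ are permutation $\Z_p[G/N]$-modules. One may take $U$ to have rank $3p-1$ in the first case and rank $9$ in the second.
\end{theorem}

The examples in \cite{MS} have ranks $p^2+p-1$ and $11$. For odd $p$ they are obtained through Butler's correspondence between lattices and diagrams \cite{Butler}, after four theorems translating properties of $U$, $U^N$ and $U_N$ into properties of the diagram. For $p=2$ three matrices are recorded and the verification is omitted. Estanislau's later generalization of Theorem \ref{thm MZ} relies on these same examples \cite{Estanislau}. There is also related older work of Endo and Miyata \cite{EM}, who determined the finite groups having a lattice that is flasque and coflasque without being a summand of a permutation lattice. The odd case of the existence statement can be deduced from their classification, because coflasque $\Z_pC_p$-lattices are permutation modules. That deduction does not extend to $G/N=C_2\times C_2$. Our proof uses none of these results, nor Theorem \ref{thm MZ}.

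We begin with a small non-permutation $\F_p[G/N]$-module $W$ and build $U$ so that $(U/U^N)_N\iso W$. To do so we glue, along $W$, a permutation lattice $P$ and a lattice over $\Z_p[\zeta]$, where $\zeta$ is a primitive $p$th root of unity. Then $U_N\iso P$ and $U$ is not a permutation module, both by construction. The only calculation left is to find a $G$-stable basis of the kernel of $P\to W$, and this takes a few lines.

The ingredients are familiar. Describing lattices as pullbacks is a standard technique of integral representation theory (see \cite{CR}), and the exact sequence $0\to U^N\to U_N\to (U/U^N)_N\to 0$ that guides the construction is used in \cite{Estanislau}. We lift $W$ to $\Z_p[\zeta]$ by replacing the translation $s\mapsto s+1$ with the map $s\mapsto \zeta s+1$, a device known from the deformation of Artin--Schreier to Kummer extensions \cite{SOS}. What we contribute is the choice of the modules to be glued.

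\section{Preliminaries}

From now on $G=N\times C$, where $N=\langle n\rangle$ has order $p$ and $C=\langle c_1\rangle\times\cdots\times\langle c_r\rangle$ is elementary abelian of order $p^r$. Every subgroup of order $p$ in an elementary abelian group has a complement, so this covers Theorem \ref{thm main}. We identify $G/N$ with $C$ and put $\widehat{C}=\sum_{c\in C}c$. For a $\Z_pG$-module $U$ we have
$$U^N=\{u\in U\mid (n-1)u=0\},\qquad U_N=U/(n-1)U.$$

Let $\zeta$ be a primitive $p$th root of unity and $\Lambda=\Z_p[\zeta]$. This is a domain, free of rank $p-1$ over $\Z_p$, in which $1+\zeta+\cdots+\zeta^{p-1}=0$, and $\Lambda/(\zeta-1)\Lambda=\F_p$.

The following lemma is the easy observation that Condition 2 of Theorem \ref{thm MZ} holds for permutation modules.

\begin{lemma}\label{lemma easy}
If $U$ is a permutation $\Z_pG$-module, then $(U/U^N)_N$ is a permutation $\F_pC$-module.
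\end{lemma}

\begin{proof}
Let $X$ be a $G$-stable basis of $U$. Then $U_N$ is $\Z_p$-free on the set of $N$-orbits in $X$. The submodule $U^N$ is spanned by the orbit sums, and the sum of an orbit $O$ maps to $|O|\cdot O$ in $U_N$. Hence $(U/U^N)_N$, which is $U_N$ modulo the image of $U^N$, has as an $\F_p$-basis the orbits of size $p$. These are permuted by $C$.
\end{proof}

\section{A pullback for $\Z_p[N\times C]$}

We define four $\Z_pG$-modules.

\begin{itemize}
\item \textbf{The lattice $L$.} Let $L$ be the free $\Lambda$-module with basis $e_0,\ldots,e_r$. Let $n$ act as multiplication by $\zeta$, and let $c_i$ act $\Lambda$-linearly by
$$c_ie_0=e_0+e_i,\qquad c_ie_i=\zeta e_i,\qquad c_ie_j=e_j\quad(j\neq 0,i).$$
This is an action of $G$. Indeed, the $c_i$ act diagonally on $e_1,\ldots,e_r$ by $p$th roots of unity, while
$$c_ic_je_0=e_0+e_i+e_j=c_jc_ie_0\quad (i\ne j),\qquad c_i^pe_0=e_0+(1+\zeta+\cdots+\zeta^{p-1})e_i=e_0.$$

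\item \textbf{The finite module $W$.} Let $W=L_N=L/(\zeta-1)L$, and write $\overline{l}$ for the image of $l\in L$. The elements $w_i=\overline{e_i}$ form an $\F_p$-basis of $W$. The group $C$ fixes $w_1,\ldots,w_r$, and
\begin{equation}\label{eq action}
c_1^{k_1}\cdots c_r^{k_r}w_0=w_0+k_1w_1+\cdots+k_rw_r.
\end{equation}

\item \textbf{The permutation lattice $P$.} Let
$$P=\Z_pC\,x\oplus\Z_pt_1\oplus\cdots\oplus\Z_pt_r,$$
where $x$ generates a free $\Z_pC$-module, the $t_i$ are fixed by $C$, and $N$ acts trivially. Setting $\varphi(x)=w_0$ and $\varphi(t_i)=w_i$ defines a surjective $\Z_pG$-homomorphism $\varphi:P\to W$.

\item \textbf{The pullback $U$.} Let
$$U=\{(a,l)\in P\oplus L\mid \varphi(a)=\overline{l}\,\}.$$
It has finite index in $P\oplus L$, so it is a lattice of rank $p^r+r+(r+1)(p-1)$.
\end{itemize}

\begin{theorem}\label{thm pullback}
The lattice $U$ has the following properties.
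\begin{enumerate}
    \item $U_N\iso P$.
    \item $U^N\iso\Ker\varphi$.
    \item If $p^r$ does not divide $(r+1)!$, then $U$ is not a permutation module.
\end{enumerate}
\end{theorem}

\begin{proof}
As $P$ and $L$ both map onto $W$, the projections $U\to P$ and $U\to L$ are surjective. For $(a,l)\in U$ we have
$$(n-1)(a,l)=(0,(\zeta-1)l).$$
\begin{enumerate}
    \item It follows that $(n-1)U=0\oplus(\zeta-1)L$, which is the kernel of $U\to P$.

    \item Multiplication by $\zeta-1$ is injective on $L$, so $U^N$ consists of the elements of $U$ with $l=0$. That is, $U^N=\Ker\varphi\oplus 0$.

    \item We have just seen that $U^N$ is the kernel of $U\to L$, so $(U/U^N)_N\iso L_N=W$. If $U$ is a permutation module, then $C$ permutes a basis of $W$, by Lemma \ref{lemma easy}. By \eqref{eq action} the action on $W$ is faithful. So $C$ embeds in the symmetric group on $r+1$ letters, and $p^r$ divides $(r+1)!$. \qedhere
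\end{enumerate}
\end{proof}

To identify $U^N$ we use a counting argument. For $Y\subseteq P$, let $\langle Y\rangle$ denote the $\Z_p$-span of $Y$.

\begin{lemma}\label{lemma basis}
Let $Y$ be a $C$-stable subset of $\Ker\varphi$ with at most $p^r+r$ elements. Suppose that the images of $x,t_1,\ldots,t_r$ span $P/\langle Y\rangle$ over $\Z_p$ and are annihilated by $p$. Then $Y$ is a basis of $\Ker\varphi$, so that $U^N$ is a permutation module.
\end{lemma}

\begin{proof}
We have $|P/\langle Y\rangle|\leqslant p^{r+1}=|P/\Ker\varphi|$, and hence $\langle Y\rangle=\Ker\varphi$. This lattice has the same rank $p^r+r$ as $P$, so a spanning set with at most that many elements is a basis.
\end{proof}

In the examples below, $\equiv$ denotes congruence modulo the submodule $\langle Y\rangle$.

\section{Examples for $C_p\times C_p$}

\begin{example}\label{ex odd}
Let $p$ be odd and $r=1$, and write $c=c_1$, $t=t_1$. The lattice $U$ has rank $3p-1$.
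\begin{itemize}
    \item $U_N\iso\Z_pC\oplus\Z_p$ is a permutation module, by Theorem \ref{thm pullback}.

    \item $U^N$ is a permutation module. Put
    $$y=cx-x-t,\qquad z=\widehat{C}x,\qquad Y=\{y,cy,\ldots,c^{p-1}y,z\}.$$
    The set $Y$ is $C$-stable and has at most $p+1$ elements. Since $p$ is odd it divides $\binom p2$, so \eqref{eq action} gives $\varphi(y)=0$ and $\varphi(z)=pw_0+\binom p2w_1=0$. Thus $Y\subseteq\Ker\varphi$.

    From $cx\equiv x+t$ we get $c^jx\equiv x+jt$ for all $j\geqslant 0$, so $x$ and $t$ span $P/\langle Y\rangle$. Taking $j=p$ gives $pt\equiv0$, and then
    $$0\equiv z\equiv px+\tbinom p2t\equiv px.$$
    Lemma \ref{lemma basis} now shows that $Y$ is a basis, so that $U^N\iso\Z_pC\oplus\Z_p$.

    \item $U$ is not a permutation module, by Theorem \ref{thm pullback}, since $p\nmid 2!$.
\end{itemize}
\end{example}

\section{Example for $C_2\times C_2\times C_2$}

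As noted in \cite[\S 5]{MS}, no example exists for $C_2\times C_2$. For $p=2$ we therefore take the next value of $r$.

\begin{example}\label{ex two}
Let $p=2$ and $r=2$, and put $c_3=c_1c_2$, $t_3=t_1+t_2$. The lattice $U$ has rank $9$.
\begin{itemize}
    \item $U_N\iso\Z_2C\oplus\Z_2\oplus\Z_2$ is a permutation module, by Theorem \ref{thm pullback}.

    \item $U^N$ is a permutation module. Put
    $$y_i=x+c_ix-t_i\qquad(i=1,2,3),$$
    and let $Y$ be the union of the $C$-orbits of the $y_i$. As $c_i$ fixes $y_i$, the set $Y$ has at most $6$ elements. By \eqref{eq action} we have $\varphi(y_i)=2w_0=0$, so $Y\subseteq\Ker\varphi$.

    Since $c_ix\equiv t_i-x$, the elements $x,t_1,t_2$ span $P/\langle Y\rangle$. For $j\neq i$ we have
    $$0\equiv y_i+c_jy_i=\widehat{C}x-2t_i.$$
    So $2t_1$, $2t_2$ and their sum $2t_3$ are all congruent to $\widehat{C}x$, which forces $2t_i\equiv\widehat{C}x\equiv0$ for each $i$. Finally,
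    $$0\equiv y_1+y_2+y_3=2x+\widehat{C}x-2t_3\equiv 2x.$$
    Lemma \ref{lemma basis} now shows that $Y$ is a basis, so that $U^N\iso\bigoplus_{i=1}^3\Z_2[C/\langle c_i\rangle]$.

    \item $U$ is not a permutation module, by Theorem \ref{thm pullback}, since $4\nmid 3!$.
\end{itemize}
\end{example}

Together, Examples \ref{ex odd} and \ref{ex two} prove Theorem \ref{thm main}.

\end{document}
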